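\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title[The cop-number of a random graph]{A short proof of the bounds on the cop-number of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollob\'as, Kun and Leader gave upper and lower bounds on the cop-number of
$G(n,p)$, which show that it is $n^{1/2+o(1)}$ when the graph is sparse.
We give a short proof of both bounds, and improve each of them slightly.
The probabilistic part consists of one moment estimate for the size of a ball
and one application of Janson's inequality.
\end{abstract}

\maketitle

\section{Introduction}

In the game of cops and robbers, a team of cops takes up positions on the
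vertices of a finite graph $G$, after which a robber picks a vertex of his own.
The two sides then take turns, beginning with the cops. In a turn, every member
of the side to move either crosses one edge or stands still. The cops' goal is
to have one of their number on the robber's vertex, and the \emph{cop-number}
$c(G)$ is the size of the smallest team that can force this. We allow $G$ to be
disconnected, in which case $c(G)$ is at least the cop-number of each component.

The game goes back to Quilliot \cite{Q} and to Nowakowski and Winkler \cite{NW},
and the cop-number to Aigner and Fromme \cite{AF}. The central problem is
Meyniel's conjecture (see \cite{F}) that $c(G)=O(\sqrt n)$ for connected graphs
on $n$ vertices. For the random graph $G=G(n,p)$, with $d=pn$, Bollob\'as, Kun
and Leader \cite{BKL} proved that with high probability (whp)
\begin{align}
c(G)&>d^{-2}\,n^{\frac12-\frac{9}{2\log\log d}}
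  &&\text{if } d\to\infty, \label{old-lower}\\
c(G)&<\max\{1/\varepsilon,\,160000\}\sqrt n\,\log n
  &&\text{if } d>2(1+\varepsilon)\log n. \label{old-upper}
\end{align}
(Logarithms are natural, and $0<\varepsilon<1$ is fixed.)

\L uczak and Pra\l at \cite{LP} showed that for $d=n^{\alpha+o(1)}$ the exponent
of the cop-number is a zigzag function of $\alpha$. Pra\l at and Wormald
\cite{PW} improved \eqref{old-upper} to $O(\sqrt n)$, for all
$d\ge(\frac12+\varepsilon)\log n$. Their proof is considerably longer: it treats
dense and sparse graphs separately, and in the sparse case uses about
$\log\log n$ teams of cops. Recently Erde \cite{E} showed by an entropy argument
that a connected graph of maximum degree $\Delta$ has cop-number
$O(\operatorname{diam}(G)\log(\Delta+1)\sqrt n\log n)$. This does not imply
\eqref{old-upper}, since $\operatorname{diam}(G)\log(\Delta+1)\ge\log n$.

Our aim is to give a short proof of \eqref{old-lower} and \eqref{old-upper}.
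We shall in fact show that whp
\begin{align*}
c(G)&>d^{-1}\,n^{\frac12-\frac{\log\log d}{\log d}}
  &&\text{if $d$ exceeds an absolute constant},\\
c(G)&\le 100\sqrt{n\log n}
  &&\text{if } d\ge2\log n.
\end{align*}
These imply \eqref{old-lower} and \eqref{old-upper}, the former because
$(\log\log d)^2\le\log d$ for large $d$. The second bound is of course weaker
than that of \cite{PW}; its merit is its proof.

There are two simplifications. For the lower bound, the proof in \cite{BKL}
counts non-backtracking walks, and so has to control the cycles within a ball
and the edges between two balls. Our robber needs to know only that each cop is
close to few of his neighbours once his own vertex is deleted. This is easy to
check, because the edges at a vertex are independent of the rest of the graph.
For the upper bound, the proofs in \cite{BKL} and \cite{PW} follow the growth of
neighbourhoods one layer at a time, keeping track of the accumulated errors, and
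then place the cops at random. We fix the cops in advance and verify Hall's
condition directly from Janson's inequality, with one calculation for all
densities.

Section 2 describes the strategies of the two sides, and Section 3 applies them
to random graphs. Section 4 contains two questions. The result of \cite{BKL} on
area-defending strategies is a separate matter, which we do not discuss.

\section{Strategies}

We write $B(x,r)$ for the set of vertices within distance $r$ of $x$, and $G-x$
for the graph obtained by deleting $x$. In $G-x$, the distance between two
vertices is taken to be infinite if no path joins them or if one of them is $x$.

Apart from Hall's theorem and the inequalities of Markov and Chebyshev, the only
result we quote is Janson's inequality, in the following form
\cite[Theorem 2.18(ii)]{JLR}.

\begin{lemma}\label{janson}
Let $\mathcal P$ be a non-empty family of non-empty sets of edges of $K_n$, and put
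\[
\mu=\sum_{P\in\mathcal P}p^{|P|},\qquad
\Lambda=\sum_{P\cap Q\ne\emptyset}p^{|P\cup Q|},
\]
where the second sum is over ordered pairs from $\mathcal P$, including those
with $P=Q$. Then the probability that $G(n,p)$ contains no member of $\mathcal P$
is at most $e^{-\mu^2/\Lambda}$.
\end{lemma}

\subsection{The robber's strategy}

As in \cite{BKL}, the robber will keep a weighted count of the cops below $1$.
Our weights are modelled on those used by Bradshaw, Hosseini, Mohar and Stacho
\cite{BHMS} to improve Frankl's bound \cite{F} for graphs of large girth. The
idea of measuring distances with the robber's previous vertex deleted comes from
\L uczak and Pra\l at \cite{LP}. Together these ideas allow the girth condition
to be replaced by one that a random graph satisfies.

\begin{theorem}\label{robber}
Let $k$ and $r$ be positive integers, and let $G$ have a subgraph $R$ of minimum
degree at least $\delta\ge3k$. Suppose that, for any two distinct vertices $x$
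and $y$, at most $k$ neighbours $u$ of $x$ satisfy $\dist_{G-x}(u,y)<2r$. Then
some component of $G$ has cop-number greater than
$\frac12\big(\frac{\delta-k}{2k}\big)^r$.
\end{theorem}

\begin{proof}
Passing to a component that meets $R$, we may assume that $G$ is connected. Put
$a=(\delta-k)/(2k)\ge1$, and suppose that there are $m\le a^r/2$ cops. Cops who
can win at all can win from any position, by first walking to their preferred
starting vertices. So it is enough to find one position from which the robber
survives for ever.

The robber will stay in $R$ and move at every turn. When he is at $x$, having
come from $z$, give a cop at $y$ the weight
\[
a^{-\min\{\lceil\rho/2\rceil,\,r\}},\qquad\text{where }\rho=\dist_{G-z}(x,y),
\]
and let $W$ be the total weight of the cops. A cop at $x$ has weight $1$. We show
that the robber can ensure that $W<1$ whenever it is his turn. To start, take an
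edge $zx$ of $R$, with all the cops at $z$ and the robber at $x$, about to move.
Then $W=ma^{-r}\le1/2$.

Suppose now that $W<1$, so that no cop is at $x$. Call a neighbour $u$ of $x$ in
$R$ \emph{open} if $\dist_{G-x}(u,z)\ge2r$, and say that a cop at $y$
\emph{threatens} $u$ if $\dist_{G-x}(u,y)<2r$. By hypothesis there are at least
$\delta-k$ open vertices, and each cop threatens at most $k$ of them. Hence there
is an open $u$ such that the cops threatening $u$ have total weight at most
$kW/(\delta-k)<1/(2a)$. The robber moves to $u$.

Consider a cop who replies by going from $y$ to $y'$, where possibly $y'=y$. Put
$\sigma=\dist_{G-x}(u,y)$. His new weight is determined by
$\rho'=\dist_{G-x}(u,y')$, and $\rho'\ge\sigma-1$ since $y\ne x$. If he did not
threaten $u$, then $\rho'\ge2r-1$, so his new weight is $a^{-r}$. If he did, then
a shortest path from $u$ to $y$ in $G-x$ avoids $z$, because $u$ is open. Adding
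the edge $xu$ to this path shows that $\rho\le\sigma+1\le\rho'+2$, so his weight
grows by a factor of at most $a$. The new total is therefore less than
\[
ma^{-r}+a\cdot\frac1{2a}\le1.
\]
This holds for every reply, including standing still, so there is no cop at $u$
either before or after the cops' move.
\end{proof}

\subsection{The cops' strategy}

The cops will simply fill a ball around the robber before he has time to leave
it. This strategy is taken from \cite{BKL}; see also \cite{LP}.

\begin{lemma}\label{cops}
Let $I\subseteq V(G)$ and let $r\ge0$ be an integer. Suppose that every ball of
radius $r$ has at most $b$ vertices, and that every set $S$ of at most $b$
vertices has at least $|S|$ vertices of $I$ within distance $r+1$ of it. Then
$c(G)\le|I|$.
\end{lemma}

\begin{proof}
Put a cop on each vertex of $I$, and let the robber start at $x$. By Hall's
theorem, the vertices of $B(x,r)$ can be given distinct cops, each within
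distance $r+1$ of his vertex. Each of these cops walks to his vertex and waits.
After $r+1$ turns of the cops all of $B(x,r)$ is occupied, and the robber, having
had only $r$ turns, is still in it.
\end{proof}

\section{Random graphs}

From now on $G=G(n,p)$ and $d=pn$. We begin with an estimate for the size of a
ball, which will be used for both bounds.

\begin{lemma}\label{ball}
Let $d\ge2$, and let $\ell\ge0$ and $1\le k\le d$ be integers. Then
$\E\,|B(y,\ell)|^k\le(4d^\ell)^k$ for every vertex $y$.
\end{lemma}

\begin{proof}
Join each vertex of $B(y,\ell)$ to $y$ along a fixed breadth-first search tree.
This shows that $|B(y,\ell)|^k$ is at most the number of sequences
$(P_1,\dots,P_k)$ of paths in $G$ from $y$, each of length at most $\ell$, whose
union is a tree. The expected number of these is the sum of
$p^{e(P_1\cup\dots\cup P_k)}$ over all such sequences in $K_n$.

Choose the paths one at a time. The path $P_i$ follows the tree built so far from
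$y$ to a vertex at some depth $h$, and then continues through $j\le\ell-h$ new
vertices, using $j$ new edges. There is one vertex at depth $0$, and there are at
most $k-1$ at each depth $h\ge1$. As
$\sum_{j=0}^{\ell-h}n^jp^j\le2d^{\ell-h}$, the choice of $P_i$ contributes a
factor of at most
\[
2d^\ell+(k-1)\sum_{h\ge1}2d^{\ell-h}
=2d^\ell\Big(1+\frac{k-1}{d-1}\Big)\le4d^\ell. \qedhere
\]
\end{proof}

The lower bound follows quickly.

\begin{theorem}\label{lower}
There is a constant $d_0$ such that, if $d\ge d_0$, then whp some component of
$G(n,p)$ has cop-number greater than
$d^{-1}n^{\frac12-\frac{\log\log d}{\log d}}$.
\end{theorem}

\begin{proof}
We take $d_0$ large enough for the estimates below; note that $n\ge d$. Put
$k=\lceil3\log d\,\rceil$ and $\delta=d/3$, and let $r\ge0$ be the largest
integer with
\[
4d^{2r}\le n^{1-1/\log d}.
\]
We claim that whp some component has cop-number greater than
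$\frac12\big(\frac{\delta-k}{2k}\big)^r$. This is trivial if $r=0$, and for
$r\ge1$ we check the hypotheses of Theorem~\ref{robber}.

By Chebyshev's inequality, whp $G$ has at least $dn/3$ edges. Repeatedly deleting
vertices of degree less than $\delta$ cannot remove all these edges, so it leaves
a subgraph $R$ of minimum degree at least $\delta$.

Next, fix distinct vertices $x$ and $y$, and let $B$ be the ball of radius $2r-1$
about $y$ in $G-x$. It lies inside $B(y,2r-1)$ and is independent of the edges at
$x$. By Lemma~\ref{ball}, the probability that $x$ has $k$ or more neighbours in
$B$ is at most
\[
p^k\,\E|B|^k\le(4d^{2r}/n)^k\le n^{-k/\log d}\le n^{-3}.
\]
So whp this happens for no pair $x,y$, and the claim follows.

Finally, we have $\frac{\delta-k}{2k}\ge\frac{d}{20\log d}$, while the choice of
$r$ gives $2d^{r+1}>n^{\frac12-\frac1{2\log d}}$ and
$r\le\frac{\log n}{2\log d}$. Since $\log 20<3$, it follows that
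\[
\frac12\Big(\frac{\delta-k}{2k}\Big)^r
\ge\frac{d^r}{2(20\log d)^r}
\ge\frac1{4d}\,n^{\frac12-\frac{\log\log d+4}{2\log d}}
\ge\frac1d\,n^{\frac12-\frac{\log\log d}{\log d}},
\]
where the last step uses $n^{1/\log d}\ge e$.
\end{proof}

We turn to the upper bound, for which we need to know that two given sets are
very unlikely to be far apart. Finding short paths with Janson's inequality is a
standard technique; here we must take a little care over the constant in the
exponent. The three terms of $\theta$ below reflect three ways of failing: there
may be too few paths on average, or no edges at $S$, or no edges at $T$.

\begin{lemma}\label{far}
Let $d\to\infty$. Uniformly over integers $1\le\ell\le\log n$ and disjoint
non-empty sets $S$ and $T$ of sizes $s,t\le n^{2/3}$, we have
\[
\Prob\big(\dist(S,T)>\ell\big)\le e^{-(1-o(1))/\theta},
\qquad\text{where }\theta=\frac{n}{std^\ell}+\frac1{sd}+\frac1{td}.
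\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ consist of the paths of length $\ell$ in $K_n$ that start in
$S$, end in $T$ and have all their inner vertices outside $S\cup T$. We regard
them as sets of edges. By Lemma~\ref{janson}, it is enough to show that
$\Lambda/\mu^2\le(1+o(1))\theta$.

Put $N=n-s-t-\ell$ and $q=pN$. Then $q=(1-O(n^{-1/3}))d$, so
$q^\ell=(1-o(1))d^\ell$, and
\[
\mu=|\mathcal P|\,p^\ell\ge stN^{\ell-1}p^\ell\ge(1-o(1))\,std^\ell/n.
\]
Let $Q$ be a uniformly random member of $\mathcal P$. Grouping the terms of
$\Lambda$ according to $F=P\cap Q$, we obtain
\begin{equation}\label{overlap}
\frac{\Lambda}{\mu^2}\le\max_{P\in\mathcal P}
\sum_{\emptyset\ne F\subseteq P}p^{-|F|}\,\Prob(F\subseteq Q).
\end{equation}

Fix $P$. The term $F=P$ equals $1/\mu$. Any other $F$ is a union of
vertex-disjoint \emph{segments}, by which we mean proper subpaths of $P$ with at
least one edge. Give a segment with $j$ edges the weight
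\[
\frac1{sq^j}\ \text{ if it meets }S,\qquad
\frac1{tq^j}\ \text{ if it meets }T,\qquad
\frac{2\ell}{Nq^j}\ \text{ otherwise.}
\]
Then the term of $F$ in \eqref{overlap} is at most the product of the weights of
its segments. Indeed, a segment meeting $S$ or $T$ has only one possible position
along $Q$, and any other has at most $2\ell$, allowing for its direction. Once
the positions are chosen, each vertex of $F$ must occupy a prescribed place on
$Q$. The probability of this is at most the product of a factor $1/s$ for a
vertex in $S$, a factor $1/t$ for a vertex in $T$, and a factor $1/N$ for each
other vertex of $F$. As a segment with $j$ edges has $j+1$ vertices, multiplying
by $p^{-|F|}$ gives the product of the weights.

For each $j$, at most one segment with $j$ edges meets $S$, at most one meets
$T$, and there are at most $\ell$ others. Since $\ell^2/N=o(1/t)$, the total
weight of all segments is
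\[
w\le\Big(\frac1s+\frac1t+\frac{2\ell^2}N\Big)\frac1{q-1}
=(1+o(1))\Big(\frac1{sd}+\frac1{td}\Big)=o(1).
\]
The sum of the products of the weights, over all non-empty sets of segments, is
at most $e^w-1=(1+o(1))w$. Hence
$\Lambda/\mu^2\le1/\mu+(1+o(1))w\le(1+o(1))\theta$.
\end{proof}

\begin{theorem}\label{upper}
If $d\ge2\log n$, then whp $c(G(n,p))\le100\sqrt{n\log n}$.
\end{theorem}

\begin{proof}
Put $L=\sqrt{n\log n}$, and let $r\ge0$ be the integer with $d^r\le L<d^{r+1}$.
We take $n$ to be large, so that $r+1\le\log n$. Fix any set $I$ of
$m=\lfloor100L\rfloor$ vertices. We check the hypotheses of Lemma~\ref{cops} with
$b=12L$.

By Lemma~\ref{ball} with $k=\lceil\log n\rceil$ and Markov's inequality,
\[
\Prob\big(|B(x,r)|>12L\big)\le3^{-k}=o(1/n).
\]
So whp every ball of radius $r$ has at most $12L$ vertices.

Suppose that a set $S$ of size $s\le12L$ has fewer than $s$ vertices of $I$
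within distance $r+1$. Then $\dist(S,T)>r+1$ for some $T\subseteq I\setminus S$
of size $t=m-s\ge87L$. For given $S$ and $T$ we apply Lemma~\ref{far} with
$\ell=r+1$. Using $d^{r+1}>L$ and $n=L^2/\log n$, we find that
\[
s\theta=\frac n{td^{r+1}}+\frac{1+s/t}d
\le\frac1{\log n}\Big(\frac Lt+\frac12+\frac s{2t}\Big)
\le\frac1{\log n}\Big(\frac12+\frac7{87}\Big).
\]
As $\frac12+\frac7{87}<\frac35$, the probability that $\dist(S,T)>r+1$ is at most
$n^{-5s/3}$. For each $s$ there are at most $\binom ns\binom ms\le(nm)^s$ pairs
$(S,T)$. Therefore the probability that such a set $S$ exists is at most
\[
\sum_{s\ge1}\big(mn^{-2/3}\big)^s=o(1). \qedhere
\]
\end{proof}

Theorems~\ref{lower} and~\ref{upper} together give the order of magnitude found
in \cite{BKL}.

\begin{cor}
If $2\log n\le d=n^{o(1)}$, then whp $c(G(n,p))=n^{1/2+o(1)}$.
\end{cor}

\section{Open questions}

The factor $\sqrt{\log n}$ in Theorem~\ref{upper} arises because we ask for a cop
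for every vertex of the ball, wherever the robber starts. By \cite{PW}, it is not
really needed.

\medskip
{\bf Question 1.} Is there an equally short proof that whp
$c(G(n,p))=O(\sqrt n)$ for $d\ge2\log n$?
\medskip

Theorem~\ref{lower} applies to large constant $d$, but its exponent then stays
below $1/2$, since the robber gives away a factor of order $\log d$ at each of
$r$ steps.

\medskip
{\bf Question 2.} For fixed $d>1$, is the cop-number of the giant component of
$G(n,d/n)$ whp at least $n^{1/2-o(1)}$?

\end{document}
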